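\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1.1in]{geometry}
\newcommand{\nH}{n\mathcal H(W,\mathbf d,J_0)}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\theoremstyle{plain}
\newtheorem{utheorem}{Theorem}
\renewcommand{\theutheorem}{\Alph{utheorem}}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title[The full lattice of nil-Hecke algebras]{Finite-dimensionality in the
full lattice of\\ nil-Hecke algebras over Coxeter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F55 (Primary), 20F05, 20C08 (Secondary)}
\keywords{Nil-Hecke algebra, nil-Temperley--Lieb algebra, fully commutative
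element, small roots}

\begin{abstract}
Bhattacharya and Khare attached to each Coxeter group a lattice of nil-Hecke
algebras, in which powers of the generators and an arbitrary set of braid
words vanish. They found the finite-dimensional members when the vanishing
braid words are those of length at least $k$. We treat arbitrary sets of braid
words. We list all finite-dimensional algebras in which some generator has
nonzero square, and all those in which no commutation relation is killed. The
second list extends the classification of FC-finite Coxeter groups by Fan,
Graham and Stembridge, and has a new threshold at type $E_{11}$. On the entire
lattice, we prove that finite-dimensionality is equivalent to the nilpotence
of every monomial, and that it is decided by the acyclicity of explicit finite
digraphs.
\end{abstract}
\maketitle

\section{Introduction and main results}

\noindent\textit{All algebras are over a fixed nonzero commutative ring
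$\Bbbk$, and are free as $\Bbbk$-modules. We call an algebra finite or
infinite according to its $\Bbbk$-rank.}\medskip

Let $W$ be a Coxeter group with finite index set $I$, Coxeter matrix
$(m_{ij})$ and Coxeter graph $\Gamma$. Let $J$ be the set of pairs $\{i,j\}$
with $2\le m_{ij}<\infty$. The following algebras were introduced in \cite{BK}.

\begin{definition}
Let $J_0\subset J$ and $\mathbf d=(d_i)_{i\in I}$, with $2\le d_i<\infty$. The
\emph{nil-Hecke algebra} $\nH$ has generators $\mathbf s_i$, $i\in I$, subject
to $\mathbf s_i^{d_i}=0$ and the following relations. For $\{i,j\}\in J_0$ the
two braid words $\mathbf s_i\mathbf s_j\cdots$ and
$\mathbf s_j\mathbf s_i\cdots$ of length $m_{ij}$ are equal, and we say the pair
is \emph{kept}. For $\{i,j\}\in J\setminus J_0$ both words are zero, and we say
the pair is \emph{killed}.
\end{definition}

Put $J_{<k}=\{\{i,j\}:m_{ij}<k\}$. For $\mathbf d=(2,\dots,2)$, the choices
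$J_0=J$ and $J_0=J_{<3}$ give the nil-Coxeter and nil-Temperley--Lieb algebras.
The finite members of the latter family were found by Fan, Graham and
Stembridge \cite{Fan,Gr,St}, and Hart \cite{Ha} settled the case
$J_0=\emptyset$. Khare \cite{Kh} treated $J_0=J$ for all $\mathbf d$.
Bhattacharya and Khare \cite{BK} then classified the finite algebras for all
$\mathbf d$ and all $J_0=J_{<k}$. These sets form a single chain in the lattice
of subsets of $J$. In this paper we consider every $J_0$.

\subsection{Classification of the finite algebras}

An algebra is finite if and only if the algebras of the components of $\Gamma$
are finite (see Section~\ref{S2}), so we may take $\Gamma$ connected. Our first
result settles all $\mathbf d\ne(2,\dots,2)$.

\begin{utheorem}\label{TA}
Let $\Gamma$ be connected, let $J_0\subset J$ be arbitrary, and suppose
$d_z\ge3$ for some node $z$. Then $\nH$ is finite if and only if both of the
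following hold:
\begin{enumerate}
\item $\Gamma$ is a tree with all labels $3$, and $d_i=2$ for all $i\ne z$.
\item When $\Gamma$ is rooted at $z$, any two children of the same node form a
killed pair.
\end{enumerate}
\end{utheorem}

Next we take $\mathbf d=(2,\dots,2)$ and consider all algebras between the
nil-Coxeter and the nil-Temperley--Lieb algebra. We number the nodes as in
\cite{BK}. The graph $E_n$ is the path $1,2,4,5,\dots,n$ with the node $3$
attached to $4$. The graphs $F_n$ and $H_n$ are the path $1,2,\dots,n$, with
$m_{23}=4$ and $m_{12}=5$ respectively. All other edges have label $3$. Inside
$E_n$ we single out the subgraphs
\[
E_7=\{1,\dots,7\},\qquad E_9=\{1,\dots,9\},\qquad D_{10}=\{2,\dots,11\}.
\]

\begin{utheorem}\label{TB}
Let $\Gamma$ be connected, $\mathbf d=(2,\dots,2)$, and
$J_{<3}\subset J_0\subset J$. Then $\nH$ is finite if and only if one of the
following holds:
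\begin{enumerate}
\item $W$ is finite.
\item $\Gamma=H_n$ with $n\ge5$, and $\{2,3\}$ is killed.
\item $\Gamma=F_n$ with $n\ge5$, and $\{1,2\}$ is killed together with at least
one of $\{3,4\}$, $\{4,5\}$.
\item $\Gamma=E_9$ or $E_{10}$, and some edge of $E_9$ is killed.
\item $\Gamma=E_n$ with $n\ge11$, some edge of $E_7$ is killed, and some edge of
$D_{10}$ is killed (possibly the same edge).
\end{enumerate}
\end{utheorem}

\begin{remark}
Along the chain $J_{<k}$, $k\ge3$, an infinite group gives a finite algebra only
when every edge is killed \cite{BK}. Theorem~\ref{TB} shows that one edge is
often enough. For example, for every $n$, only finitely many elements of
$W(E_n)$ have no reduced word containing $s_6s_7s_6$. The same is true of
$s_1s_2s_1$ for $n\le10$, but fails for $n\ge11$.
\end{remark}

\subsection{A criterion on the entire lattice}

Our last result has no restriction on $W$, $\mathbf d$ or $J_0$.

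\begin{utheorem}\label{TC}
The following are equivalent:
\begin{enumerate}
\item $\nH$ is finite.
\item The ideal generated by the $\mathbf s_i$ is nilpotent.
\item Every monomial of positive degree in the $\mathbf s_i$ is nilpotent.
\end{enumerate}
Moreover, there is an algorithm that decides whether they hold. Namely, if
$\mathbf d=(2,\dots,2)$ and the algebras of all proper subsets of $I$ are finite,
then $\nH$ is finite if and only if the finite digraph of
Definition~\ref{Ddigraph} has no directed cycle.
\end{utheorem}

The equivalence of (1) and (2) was shown in \cite{BK} for $J_0=J_{<k}$. An
automaton for fully commutative elements is due to Nadeau \cite{Na}. Our digraph
is built from the small roots of Brink and Howlett \cite{BH} and their
generalization \cite{Fu,DH,HNW}.

When $\mathbf d=(2,\dots,2)$ and some commutation relation is killed,
Theorem~\ref{TC} decides each case, but we do not obtain a closed list. Any such
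list must involve auxiliary graphs; see Remark~\ref{Rforest}. We do not compute
ranks, and we do not consider complex reflection groups.

\subsection*{Organization}
Section~\ref{S2} describes a word basis and converts the finiteness question
for one killed edge into a question about sequences of weights of a finite
Coxeter group. Theorem~\ref{TA} is proved in Section~\ref{S3},
Theorem~\ref{TB} in Sections~\ref{S4}--\ref{S6}, and Theorem~\ref{TC} in
Section~\ref{S7}.

\section{A word basis, and sequences of weights}\label{S2}

We write monomials as words in the alphabet $I$. A \emph{move} replaces one side
of a kept braid relation by the other. A word is \emph{live} if no sequence of
moves produces a factor $i^{d_i}$ or a killed braid word. The algebra $\nH$ is
the quotient of a monoid algebra by the span of an ideal of the monoid. Hence
the classes of live words under moves form a basis (compare
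\cite[\S2]{BK}), and the algebra is finite if and only if live words have
bounded length.

Finiteness passes to subsets of $I$, and it survives the killing of further
pairs. Two consecutive letters of a live word that are not joined in $\Gamma$
can always be interchanged. Thus an algebra is finite if and only if the
algebras of the components of $\Gamma$ are.

For the rest of this section, $\mathbf d=(2,\dots,2)$ and $J_{<3}\subset J_0$.
By Tits' theorem \cite[Theorem 3.3.1]{BB}, the live words are the reduced words
of those $w\in W$ for which no reduced word contains a killed braid word. We
call such $w$ live as well.

Let $\{s,t\}$ be a killed edge of label $3$ whose removal splits $\Gamma$ into
parts $L\ni s$ and $R\ni t$. Put $G=W_L$ and $G'=W_{L\setminus\{s\}}$, and let
$\Phi$ be the root system of $G$. Let $\omega$ be the linear form giving the
coefficient of $\alpha_s$; its stabilizer in $G$ is $G'$. For $\beta\in\Phi$ and
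$v\in G\omega$ we call $\ip\beta v$ the \emph{value} of $\beta$ on $v$. For a
word $x$, let $\bar x\in G$ be the product of its letters from $L$. The
\emph{mark} of an occurrence of $t$ preceded by the word $x$ is $\bar x\omega$.

\begin{lemma}\label{Lsign}
Let $xy$ be a live word and $\gamma\in\Phi$.
\begin{enumerate}
\item If $y$ begins with $t$ and $\ip\gamma\omega>0$, then $y^{-1}\gamma>0$.
\item If the first nonzero value of $\bar x\gamma$ on the marks in $y$ is
negative, then $y^{-1}\gamma<0$. If its last nonzero value on the marks in $x$
is negative, then $x\gamma<0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Write $y=gy'$ with $g\in G$ and $y'$ minimal in $Gy$. If $g\notin G'$, there
is a reduced factorization $g=g'sg''$ with $g'\in G'$. Since $g'$ fixes
$\alpha_t$, the suffix $g'^{-1}y$ has both $s$ and $t$ as left descents. It then
begins with $sts$, which is impossible. So $g\in G'$. Hence $g^{-1}\gamma$ is a
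positive root of $G$, and $y'^{-1}$ keeps it positive.

(2) Write $y=y_1y_2$, where $y_2$ begins with the letter $t$ giving the first
nonzero value. The letters of $R\setminus\{t\}$ fix $\Phi$, and $t$ fixes the
roots vanishing on $\omega$. So $y_1^{-1}\gamma=\bar y_1^{-1}\gamma$. This root
is negative on $\omega$, and (1) applies to $y_2$. The second assertion follows
by reversing the word.
\end{proof}

Assume now that $G$ is finite and that $R$ is a path $t=t_1,t_2,\dots,t_r$ with
all labels $3$.

\begin{definition}
A \emph{step} is a pair of distinct elements of $G\omega$. It is \emph{short} if
it is $G$-conjugate to $(\omega,s\omega)$. A root $\beta$ is a \emph{wall root}
of $v$ if $(v,\beta)$ is $G$-conjugate to $(\omega,\alpha_s)$. A sequence $(v_i)$
in $G\omega$ is \emph{admissible} if:
\begin{enumerate}
\item[(A1)] each $(v_i,v_{i+1})$ is a step, and no $r$ consecutive steps are all
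short;
\item[(A2)] no wall root of any $v_i$ has both its last nonzero value before
$v_i$ and its first nonzero value after $v_i$ negative.
\end{enumerate}
\end{definition}

Admissibility is preserved by reversing the sequence. In the simply laced cases
below, the wall roots of $v$ are exactly the roots with value $1$ on $v$.

\begin{prop}\label{Ptail}
The following are equivalent:
\begin{enumerate}
\item The algebra in which only $\{s,t\}$ is killed is infinite.
\item There is an admissible sequence $(v_i)_{i\in\mathbb Z}$.
\item The algebra in which $\{s,t\}$ and all edges of $R$ are killed, and all
other pairs are kept, is infinite.
\end{enumerate}
If $r=1$, the marks of every live word form an admissible sequence.
\end{prop}

\begin{proof}
Clearly (3) implies (1). Put $c_a=t_a\cdots t_2t_1$, and let $H'$ be generated by
$t_2,\dots,t_r$.

\step{(1) implies (2).}
Choose a reduced word of a live element $w$ with the fewest letters $t$. Since
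$G$ commutes with $H'$, we may write it as
\[
g_0h_0\,t\,g_1h_1\,t\cdots t\,g_Mh_M,\qquad g_i\in G,\ h_i\in H'.
\]
Every element of $W_R$ has a reduced word with at most one $t$. So minimality
gives $g_i\notin G'$ for $0<i<M$, and consecutive marks
$v_i=g_0\cdots g_{i-1}\omega$ are distinct. (For $r=1$ this holds for every
reduced word.) As $G$ and $H'$ are finite, $M$ is large when $w$ is long. By
compactness it suffices to show that $v_1,\dots,v_M$ is admissible.

Pushing elements of $H'$ to the right, we may assume $h_{i-1}t=c_{a_i}$. If
$(v_i,v_{i+1})$ is short, there is a reduced factorization $g_i=g'sg''$ with
$g',g''\in G'$. Hence $c_{a_i}sc_{a_{i+1}}$ is a factor of $w$. For $b\le a$ we
have
\[
c_a\,s\,c_b=t_{b-1}\cdots t_1\,c_a\,s\,t,
\]
which ends in $tst$. So $a_i<a_{i+1}$ at every short step, and (A1) follows.

Suppose (A2) fails at $v_i$, and write $w=xty$ at the $i$th letter $t$. By
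Lemma~\ref{Lsign}(2) there is $\beta\in G'\alpha_s$ with $x\beta<0$ and
$y^{-1}\beta<0$. Among all reduced factorizations $w=xty$ and such roots, take
$\beta$ of least height. If $\beta\ne\alpha_s$, some simple reflection $p$ of
$G'$ lowers $\beta$, because $\alpha_s$ is the only $G'$-antidominant element of
its orbit. If $x\alpha_p<0$ or $y^{-1}\alpha_p<0$, then $(xp,py,p\beta)$ is a
smaller choice. Otherwise $(x,y,p\beta)$ is a smaller choice. Thus
$\beta=\alpha_s$, and $w$ contains $sts$, a contradiction.

\step{(2) implies (3).}
Fix $M$. Consider the pairs $(g,u)$, where $g\in G$ and $u$ is a word in
$L\cup\{t\}$ whose marks, multiplied by $g$, are $v_1,\dots,v_M$. Let
$\mathcal U$ be the set of words $u$ of least length occurring in such pairs. It
is closed under braid moves in $L$ and under commuting $t$ with
$L\setminus\{s\}$. No word in it has a factor $pp$ with $p\in L$.

No word in $\mathcal U$ contains $sts$. Indeed, view $(g,u)$ as a gallery in $G$
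starting at $g$, and suppose the $i$th letter $t$ is flanked by two letters $s$.
Both cross the wall of the same wall root $\beta$ of $v_i$. By (A2) and symmetry,
we may assume that the last nonzero value of $\beta$ on $v_1,\dots,v_{i-1}$ is
positive or does not exist. In the first case the gallery crosses this wall
twice, and all marks between the crossings lie on the wall. Reflecting the part
between the crossings shortens $u$ and keeps the marks. In the second case,
reflecting the whole initial part does the same.

Take $u\in\mathcal U$ and divide the marks into maximal runs joined by short
steps. Replace the $a$th letter $t$ of each run by $c_a$; here $a\le r$ by (A1).
Under the moves allowed in (3), the subword on $L\cup\{t\}$ stays in
$\mathcal U$, and the subword on each $\{t_j,t_{j+1}\}$ is unchanged. We claim
that two consecutive letters $t_j$ are always separated by at least two letters
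joined to $t_j$ in $\Gamma$.

For $j=1$, a short step contributes $s$ and $t_2$, and any other step contributes
at least two letters $s$. For $j\ge2$, we get $t_{j-1}$ and $t_{j+1}$ within a
run, and two letters $t_{j-1}$ between different runs. This proves the claim. So
the new word is live, and its length is at least $M$.
\end{proof}

\section{Proof of Theorem~\ref{TA}: generators with nonzero square}\label{S3}

\noindent\textbf{Step 1: Necessity.}
We give words all of whose powers are live. They follow the pattern of the
modules in \cite{Kh,BK}. If $\Gamma$ has a cycle, read the cycle once. Otherwise
let $z=p_0,\dots,p_k$ be a path. Put $P=p_1\cdots p_{k-1}$, and let $P^*$ be its
reverse. We use:
\begin{itemize}
\item $zz\,P\,p_kp_k\,P^*$, if $k\ge1$ and $d_{p_k}\ge3$;
\item $zz\,P\,p_k\,P^*$, if $k\ge1$ and $\{p_{k-1},p_k\}$ has label at least $4$;
\item $zz\,P\,p_k\,bc\,p_k\,P^*$ (or $zzbc$ when $k=0$), if $b,c$ are children of
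$p_k$ forming a kept pair.
\end{itemize}
The only move that applies to a power of one of these words is
$bc\leftrightarrow cb$, and no forbidden factor arises.

\step{Step 2: Sufficiency.}
We prove the following by induction from the leaves. Live words in the subtree
rooted at $v$ have bounded length, and moves can make all their letters $v$
consecutive.

Choose a word in the class with the fewest letters $v$. Consider a factor $vuv$,
with no $v$ in $u$. Letters of $u$ from the subtrees of different children can be
shuffled freely. By induction we may therefore assume that each child occurs at
most once in $u$. If two children occurred, we could make them consecutive,
contrary to (2). The letters of $u$ other than children of $v$ can be moved out
of the factor. If one child $b$ occurred, we would thus obtain $vbv$. This is
either killed or equal to $bvb$, and both are impossible.

So no child occurs between two letters $v$. The word can then be brought to the
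form $u_0v^ku_1$, with $k<d_v$ and no $v$ in $u_0$ or $u_1$. The lengths of $u_0$
and $u_1$ are bounded by induction.\qed

\section{Proof of Theorem~\ref{TB}: the infinite algebras}\label{S4}

Every fully commutative element is live. By \cite[Theorem 5.1]{St}, an
irreducible Coxeter group has finitely many such elements only if it is finite
or of type $E_n$, $F_n$ or $H_n$. Also $W(E_9)$ is infinite, so keeping all edges
of $E_9$ gives an infinite algebra. The ``only if'' part of Theorem~\ref{TB}
therefore reduces to the following proposition.

\begin{prop}\label{Pinf}
The algebra is infinite in each of the following cases:
\begin{enumerate}
\item $\Gamma=H_5$, and $\{2,3\}$ is kept.
\item $\Gamma=F_5$, and either $\{1,2\}$ is kept, or both $\{3,4\}$ and $\{4,5\}$
are kept.
\item $\Gamma=E_{11}$, and all edges of $D_{10}$ are kept.
\item $\Gamma=E_{11}$, and all edges of $E_7$ are kept.
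\end{enumerate}
\end{prop}

\begin{proof}
(1) Put
\[
Y=21432154,\qquad X_0=3213213,\qquad X_1=2321213,\qquad X_2=3212321,
\]
and consider all words $YX_{i_1}YX_{i_2}\cdots Y$ up to commutations. A
\emph{gap} of a node $x$ is the list of letters joined to $x$ that lie between
two consecutive letters $x$. Commutations preserve the contents of gaps. A factor
$xyx$ with $y$ joined to $x$ requires a gap consisting of $y$ alone.

By inspection, no gap is empty, and all gaps of $4$ and $5$ have at least two
letters. The only one-letter gaps of $3$ are the two inside each $X_0$, and the
corresponding moves turn $X_0$ into $X_1$ or $X_2$. The gaps of $2$ all consist
of $1$ and $3$, except for three consecutive gaps $(1),(3),(1)$ at each $X_1$ and
$X_2$. The move at the middle one restores $X_0$. So our set of words is closed
under moves. Finally, two gaps $(1)$ are never consecutive, which excludes
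$21212$. Each gap $(1)$ is next to a gap $(3)$, which excludes $12121$. Hence all
these words are live.

(2) Here $W$ is the affine Weyl group of $F_4$, and $1,2$ are the short nodes.
For $\lambda$ in the coroot lattice, the linear parts of the inversions of the
translation by $k\lambda$ all have the same nonzero sign on $\lambda$. Suppose
such a translation contains the braid word of an edge. Then $F_4$ has a subsystem
of rank two, with the same type and root lengths as the edge, whose simple roots
are both positive on $\lambda$.

Use the standard coordinates. On $\lambda=2e_1$, long roots take the values
$0,\pm2$ and short roots take integer values. This excludes long $A_2$ and $B_2$,
that is, every edge except $\{1,2\}$. On $\lambda=e_1+e_2$, short roots take the
values $0,\pm1$ and long roots take integer values. This excludes short $A_2$ and
$B_2$, that is, $\{1,2\}$ and $\{2,3\}$.

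(3) Apply Proposition~\ref{Ptail} with $s=2$, $t=1$ and $G=W(D_{10})$. The
elements of $G\omega$ are the sign vectors of one parity, and a short step
changes two signs. Define a sequence of period $8$ as follows, repeating each row
the stated number of times.
\[
\begin{array}{c|cccccccc}
\text{multiplicity}&v_0&v_1&v_2&v_3&v_4&v_5&v_6&v_7\\ \hline
1&-&+&-&-&+&-&+&+\\
1&-&-&+&-&+&+&-&+\\
2&-&-&+&+&-&-&+&+\\
3&+&-&-&-&-&+&+&+\\
3&+&+&+&-&-&-&-&+
\end{array}
\]
Every step changes four signs. Take the sum or difference of any two of the ten
rows, delete the zeros, and read the result cyclically. Every run of equal signs
then has length at least two. This is (A2).

(4) Take $s=7$, $t=8$, $r=4$ and $G=W(E_7)$. Write the $56$ weights as $\pm e_i$
and $\pm l_{ij}$, with $1\le i,j\le7$ and $i\neq j$. They have squared length
$3/2$. Two distinct weights among the $e_i$ and $l_{ij}$ have product $1/2$,
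except that
\[
\ip{e_i}{l_{ij}}=\ip{l_{ij}}{l_{km}}=-\tfrac12\qquad(i,j,k,m\text{ distinct}).
\]
Call two weights \emph{adjacent} if their product is $1/2$. These are the short
steps, and the wall roots of $v$ are the $v-u$ with $u$ adjacent to $v$.

Let $\rho$ be the reflection in $e_5-l_{67}$. Let $\pi$ send the indices
$1,\dots,7$ to $5,6,7,1,4,3,2$. Put $\phi=-\pi\rho\in G$ and $v_{4k+a}=\phi^ke_a$
for $1\le a\le4$. Then $v_{-6},\dots,v_{11}$ are
\begin{multline*}
-l_{34},\,-l_{24},\,-l_{14}\ \big|\ {-e_4},\,-l_{56},\,-l_{57},\,-l_{67}\ \big|\
e_1,\,e_2,\,e_3,\,e_4\ \big|\\
-e_5,\,-e_6,\,-e_7,\,-e_1\ \big|\ l_{23},\,l_{24},\,l_{34}.
\end{multline*}
The steps at the bars are not short, so (A1) holds. By $\phi$-invariance it
suffices to check (A2) for a wall root $\beta=e_a-u$ of $v_a$, $1\le a\le4$.

Suppose $u\notin\{e_1,\dots,e_4\}$. If $u$ is not adjacent to all of
$e_1,\dots,e_4$, then $\beta$ is nonnegative on these four and positive on at
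least two of them. Otherwise $u$ is one of $e_5,e_6,e_7$ or one of
$l_{56},l_{57},l_{67}$. Then the first nonzero value after $v_a$, respectively
the last before $v_a$, is $1$ and occurs at $-u$.

Finally let $u=e_b$ with $b\le4$. If $b<a$, the first nonzero value after $v_a$
occurs among $v_8,\dots,v_{11}$ and is positive. If $b>a$, the last nonzero value
before $v_a$ occurs among $v_{-6},\dots,v_{-3}$ and is positive.
\end{proof}

\section{Proof of Theorem~\ref{TB}: the finite algebras}\label{S5}

This section proves the ``if'' part, apart from one case which is left to
Section~\ref{S6}. We use standard facts about the $27$ lines on a cubic surface
\cite[Chapter 9]{Do}. We identify the lines with a minuscule orbit of $W(E_6)$.
Two lines have product $4/3$, $1/3$ or $-2/3$ according as they are equal, are
skew, or meet.

\begin{prop}\label{Peasy}
The algebra is finite if $\Gamma=H_n$ and $\{2,3\}$ is killed, or if
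$\Gamma=E_n$ and $\{2,4\}$ or $\{3,4\}$ is killed.
\end{prop}

\begin{proof}
We show that there is no bi-infinite admissible sequence.

For $H_n$, the orbit $G\omega$ is a regular pentagon $\mathbb Z/5$. Its wall
roots at a vertex point from the two neighbouring vertices to that vertex. Some
step is not short, say $v_0=2$ and $v_1=0$. The wall root from $1$ to $0$ is
negative on $v_0$, so $v_2\in\{3,4\}$. By the symmetry $x\mapsto2-x$, also
$v_{-1}\in\{3,4\}$. The wall root from $4$ to $0$ is then zero on $v_0$ and
negative on both $v_{-1}$ and $v_2$. This contradicts (A2).

For $E_n$, take $s=4$, so that $G$ is a symmetric group. If $t=3$, the $v_i$ are
$3$-element sets, and consecutive sets share at most one element. If $t=2$, they
are $2$-element sets, and each is disjoint from one of its two neighbours in the
sequence. In both cases each $v_i$ has an element lying in neither $v_{i-1}$ nor
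$v_{i+1}$.

Choose $x\in v_j\cap v_k$, absent from the sets in between, with $k-j\ge2$ as
small as possible. Take $y\in v_{j+1}$ lying in neither $v_j$ nor $v_{j+2}$. By
minimality, $y$ lies in none of $v_{j+2},\dots,v_k$. The root $e_y-e_x$ then
violates (A2) at $v_{j+1}$.
\end{proof}

\begin{prop}\label{PE6}
The algebra is finite if $\Gamma=E_n$ and one of $\{4,5\}$, $\{5,6\}$, $\{6,7\}$
is killed.
\end{prop}

\begin{proof}
By the implication (1)$\Rightarrow$(3) of Proposition~\ref{Ptail}, it suffices to
treat $\{6,7\}$. Then the $v_i$ are lines, and short steps are pairs of skew
lines. Suppose $(v_i)_{i\in\mathbb Z}$ is admissible.

The ten lines meeting $v_0$ project to the vectors $\pm e_1,\dots,\pm e_5$ of the
orthogonal $D_5$, and two of them meet only if they are opposite. The $16$ roots
$\beta$ with value $-1$ on $v_0$ correspond to the sign vectors of one parity.
Such a root has value $1$ on $\pm e_j$ if its $j$th sign matches, and $0$
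otherwise. The lines skew to $v_0$ are the $v_0+\beta$.

\step{Claim.}
\emph{Let $1\le a\le3$. Suppose $v_1,\dots,v_a$ are pairwise skew and meet $v_0$,
while $v_{a+1}$ does not meet $v_0$. Then $a=3$, $v_4\ne v_0$, and $v_4$ meets
$v_1,v_2,v_3$.}

Write $v_k=\pm e_k$ for $k\le a$. By (A2), no $\beta$ that is negative on
$v_{a+1}$ matches exactly one of $v_1,\dots,v_a$. This excludes $v_{a+1}=v_0$, so
$v_{a+1}=v_0+\beta_0$. Let $\beta_k$ agree with $\beta_0$ only in place $k$. All
five roots $\beta_k$ are negative on $v_{a+1}$. Let $\beta_5$ match $c$ of the
lines, so $c\ne1$. If $c=0$ or $c=2$, some $\beta_k$ with $k\le a$ matches
exactly one. So $c=a=3$, and $\beta_0$ matches none. The claim follows.\medskip

Some step is not short, so we may assume that $v_0$ meets $v_1$. By the claim,
$v_2$ meets $v_0$, and symmetrically $v_{-1}$ meets $v_1$. Suppose $v_2$ also
meets $v_1$, so that $v_0+v_1+v_2=0$. Then some root with values $1,0,-1$ on
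$v_0,v_1,v_2$ is negative on $v_{-1}$: any such root if $v_{-1}=v_2$, and
$v_0-v_{-1}$ otherwise. This contradicts (A2). So $v_2$ is skew to $v_1$, and
symmetrically $v_{-1}$ is skew to $v_0$.

By the claim, $v_3$ meets $v_0$. If $v_3$ met $v_2$, the previous paragraph would
show that it meets $v_1$ as well, which is impossible. If $v_3=v_1$, then
$v_2-v_1$ violates (A2). Suppose $v_3$ meets $v_1$, say $v_1=e_1$ and $v_3=-e_1$.
Of the eight roots $e_1\pm e_k$, only one is positive on $v_2$, while four are
negative on $v_{-1}$. So one of them violates (A2). Thus $v_1,v_2,v_3$ are
pairwise skew and meet $v_0$. Symmetrically, $v_0,v_{-1},v_{-2}$ are pairwise
skew and meet $v_1$.

Apply (A2) to $v_1-v_2$ and $v_2-v_3$, first against $v_{-1}$ and then against
$v_{-2}$. It follows that each of $v_0,v_{-1},v_{-2}$ meets each of
$v_1,v_2,v_3$. Three pairwise skew lines have exactly three transversals, so each
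triple is the set of transversals of the other. Applying (A2) to $v_0-v_{-1}$ and
$v_{-1}-v_{-2}$ now gives
\[
\ip{v_{-2}}{v_4}\le\ip{v_{-1}}{v_4}\le\ip{v_0}{v_4}.
\]
If $v_4$ meets $v_0$, it therefore meets $v_{-1}$ and $v_{-2}$. Then
$v_4\in\{v_1,v_2\}$, and $v_3-v_4$ violates (A2). Otherwise the claim gives
$v_4\in\{v_{-1},v_{-2}\}$, which contradicts the displayed inequalities.
\end{proof}

\begin{prop}\label{Pcache}
Suppose $\{1,2\}$ is killed. The algebra is finite in each of the following
cases:
\begin{enumerate}
\item $\Gamma=E_n$ with $n\le10$.
\item $\Gamma=E_n$, and $\{k,k+1\}$ is killed for some $7\le k\le10$.
\item $\Gamma=F_n$, and $\{k,k+1\}$ is killed for $k=3$ or $k=4$.
\end{enumerate}
\end{prop}

\begin{proof}
Take $s=2$, $t=1$ and $N=n-1$. Then $G$ is the group of signed permutations of
type $D_N$ for $E_n$, and of type $B_N$ for $F_n$. The node $j\ge3$ has simple
root $e_{j-1}-e_{j-2}$. The marks are sign vectors. Let $S_i$ be the set of
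coordinates in which $v_{i-1}$ and $v_i$ differ.

\step{Step 1: The sets $S_i$.}
In type $B$ the wall roots are of the form $\pm e_x$. Admissibility gives
\begin{equation}\label{EB}
|S_i|\ge2,\qquad S_i\cap S_{i+1}=\emptyset.
\end{equation}
In type $D$ they are of the form $\pm e_x\pm e_y$, and we get
\begin{equation}\label{ED}
|S_i|\ge4,\qquad |S_i\cap S_{i+1}|\le1.
\end{equation}

In type $D$, call $i$ \emph{bridged} if $S_{i-1}\cap S_{i+1}\not\subset S_i$. By
\eqref{ED}, $i$ is bridged whenever $|S_{i-1}\cup S_i\cup S_{i+1}|\le9$. We claim
that two consecutive indices are never both bridged. Otherwise, after shifting,
take $x\in(S_{-1}\cap S_1)\setminus S_0$ and $y\in(S_0\cap S_2)\setminus S_1$. We
may assume that their signs on $v_{-1},v_0,v_1$ are $++$, $+-$, $--$. If
$x\in S_2$ or $y\in S_{-1}$, then one of $\pm(e_x+e_y)$ violates (A2). Otherwise
the signs on $v_{-2}$ and $v_2$ are both $-+$, and $e_x-e_y$ violates (A2).

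Thus any four consecutive sets $S_i$ involve at least $10$ coordinates. This
proves (1).

\step{Step 2: A normal form.}
Put $K=k-1$. Write a live element as $g_0tg_1t\cdots tg_M$. Since $G'$ commutes
with $t$, we may assume that each $g_i$ with $i<M$ is minimal in $g_iG'$. Regard
each $g_0\cdots g_{i-1}$ as a signed list of the $N$ coordinates. The passage from
$v_{i-1}$ to $v_i$, which we call \emph{round} $i$, moves the elements of $S_i$ to
the front of the list one at a time, in order of position, and changes their
signs. This describes a reduced word for it. (In type $D$ the signs are changed
in pairs, once two elements occupy the first two positions.)

Call the first $K$ positions the \emph{cache}. A \emph{miss} occurs when the
element $x$ being moved is outside the cache. At that moment the letter $k+1$
exchanges $x$ with the element $y$ in position $K$, which is \emph{evicted}. Let
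$U$ be the set of the other $K-1$ cached elements. If the miss occurs in round
$i$, let $j(y)$ be the least $j>i$ with $y\in S_j$. Whenever $j(y)$ exists, we
claim that
\begin{equation}\label{EBel}
U\subset S_{i+1}\cup\dots\cup S_{j(y)}.
\end{equation}
(This has the form of Belady's replacement rule \cite{Be}.)

Let $z$ be the suffix starting at this letter $k+1$. By Lemma~\ref{Lsign}(1) for
the edge $\{k,k+1\}$, we have $z^{-1}(e_K\pm e_p)>0$ for all $p<K$. Let
$\epsilon$ be the current sign of $y$, and let $u\in U$. By Lemma~\ref{Lsign}(2)
for the edge $\{1,2\}$, neither root $\epsilon e_y\pm e_u$ has a negative first
nonzero value on $v_i,v_{i+1},\dots$. So $y$ has sign $\epsilon$ on $v_i$, and $u$
changes sign no later than $y$ does. This proves \eqref{EBel}.

\step{Step 3: The contradiction.}
If the algebra is infinite, compactness gives an infinite sequence of rounds with
all these properties. We have $K\le3$ in type $B$ and $K\le9$ in type $D$, so
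Step~1 shows that there are infinitely many misses. For all but finitely many of
them, $j(y)$ exists.

Consider a miss in round $i$, and let the next miss occur in round $j\ge i$ and
evict $y'$. We claim that infinitely many misses satisfy
\begin{equation}\label{Egood}
U\subset S_{i+1}\cup\dots\cup S_j.
\end{equation}
Suppose some $u\in U$ is outside this union. At the next miss $u$ is still behind
$x$ in the list, and $y'$ is equal to or behind $u$. So $y'\in U$, and $y'$ is
also outside the union. By \eqref{EBel}, $j(y')\le j(y)$. This cannot hold for
all sufficiently late misses, because $j(y)>i$ and $i\to\infty$.

Take a miss satisfying \eqref{Egood}, and put $C=U\cup\{x\}$. Then $j>i$, so $x$
is the last element moved in round $i$, and $C$ is the cache after that round.
Hence $|S_i\cap U|\ge1$ in type $B$, and $|S_i\cap U|\ge3$ in type $D$. By
\eqref{EB} or \eqref{ED}, $j\ne i+1$. Thus $S_{i+1}\subset C$.

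The sets $C$, $S_i$ and $S_{i-1}\cup S_i$ are initial segments of the list after
round $i$, so they are comparable under inclusion. As $S_{i+1}\not\subset S_i$,
we get $S_i\subset C$. In type $B$ this gives $K\ge4$, a contradiction.

In type $D$, either $S_{i-1}\cup S_i\cup S_{i+1}\subset C$ or
$S_{i+1}\subset S_{i-1}\cup S_i$. In both cases $i$ is bridged. If $j>i+2$, then
$S_i\cup S_{i+1}\cup S_{i+2}\subset C$, so $i+1$ is bridged. If $j=i+2$, then by
\eqref{Egood} the nonempty set $(S_i\cap U)\setminus S_{i+1}$ lies in $S_{i+2}$,
so again $i+1$ is bridged. This contradicts Step~1.
\end{proof}

These propositions prove the finiteness of cases (2), (3) and (5) of
Theorem~\ref{TB}. They also prove case (4), unless the killed edge is $\{7,8\}$ or
$\{8,9\}$. By Proposition~\ref{Ptail} and the inclusion $E_9\subset E_{10}$, it
remains only to treat $E_{10}$ with $\{8,9\}$ killed.

\section{Proof of Theorem~\ref{TB}: the remaining case in type $E_{10}$}\label{S6}

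Here $G=W(E_8)$ and $r=2$. Suppose $(v_i)_{i\in\mathbb Z}$ is an admissible
sequence of roots of $E_8$, and put $g_{ij}=\ip{v_i}{v_j}$. By (A1), no two
consecutive products $g_{i,i+1}$ equal $1$. None equals $-2$: if $v_1=-v_0$, then
all $56$ wall roots of $v_1$ are nonnegative on $v_2$, which forces $v_2=v_1$.

The \emph{test roots} of the step $(v_0,v_1)$ are the roots with values $(1,0)$
or $(0,1)$ on it. A test root \emph{falls} if its first nonzero value on
$v_2,v_3,\dots$ is negative. By (A2), no test root falls both for the sequence
and for its reverse. So we can rule out a value of $g_{01}$ by showing that more
than half of the test roots always fall.

Steps 1 and 2 record the local possibilities. In each, the type of $v_{-1}$ means
its type in the reversed sequence.

\step{Step 1: Steps with $g_{01}=0$.}
Write a root as $(a,b;u)$, where $a,b$ are its values on $v_0,v_1$ and $u$ is its
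projection to the orthogonal $D_6$. The inner product is
$\frac12(aa'+bb')+u\cdot u'$. Besides $\pm v_0$, $\pm v_1$ and the roots of $D_6$,
the roots are
\[
(\pm1,\pm1;\pm e_j),\qquad(\pm1,0;\sigma),\qquad(0,\pm1;\sigma).
\]
Here $\sigma\in\{\pm\frac12\}^6$ has one parity in the second family and the
other parity in the third. By (A2), all roots $(-1,1;\pm e_j)$ are nonnegative on
$v_2$. So $v_2$ has one of four types:
\[
\mathsf a:(0,1;\sigma),\qquad \mathsf b:(-1,1;\pm e_j),\qquad
\mathsf c:(-1,0;\sigma),\qquad \mathsf d:-v_0.
\]
Put $\sigma_+=(\frac12,\dots,\frac12)$. After changing the signs of the $e_j$ as
needed, the following rules hold.
\begin{itemize}
\item[(R1)] If $v_{-1}=(1,0;\sigma_+)$ has type $\mathsf a$, then $v_2$ has type
$\mathsf a$ with $3$ or $5$ minus signs, type $\mathsf b$ with $u=-e_j$, or type
$\mathsf c$ with $4$ or $6$ minus signs.
\item[(R2)] If $v_{-1}=(0,-1;\sigma_+)$ has type $\mathsf c$, then $v_2$ has type
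$\mathsf a$ with $4$ or $6$ minus signs, or type $\mathsf c$ with $5$ minus signs.
\end{itemize}
Rule (R1) is the inequality $\ip{v_0-v_{-1}}{v_2}\ge0$. In (R2), the statement
for type $\mathsf a$ is (R1) reversed. For the other types, use the six roots
$(1,0;\tau)$ in which $\tau$ has exactly one plus sign. They are negative on
$v_{-1}$, hence nonnegative on $v_2$.

\step{Step 2: Steps with $g_{01}=1$.}
Now the orthogonal subsystem is $E_6$. In the analogous notation, the roots
outside $E_6$ and the span of $v_0,v_1$ are, up to sign,
\[
p_m=(1,0;m),\qquad q_m=(0,1;m),\qquad z_m=(-1,-1;m),
\]
where $m$ runs over the $27$ lines. According as two lines are equal, are skew,
or meet, the corresponding roots have product $2,1,0$ if they carry the same
letter, and $1,0,-1$ if they carry different letters. The $54$ test roots are the
$p_m$ and $q_m$.

We have $g_{12}\le0$ by (A1), and $g_{02}\le g_{12}$ by (A2) for $v_1-v_0$. This
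leaves four types.
\[
\begin{array}{c|c|l}
\text{type}&v_2&\text{test roots negative on }v_2\\ \hline
\mathsf A&\gamma\in E_6&p_m,q_m\text{ for the six skew lines with }\gamma\cdot m=-1\\
\mathsf B&-p_\ell&q_\ell,\text{ and }p_m\text{ for }m\text{ equal or skew to }\ell\\
\mathsf C&z_\ell&p_m,q_m\text{ for }m\text{ meeting }\ell\\
\mathsf D&-v_0&\text{all }p_m
\end{array}
\]
For $v_{-1}$, interchange $p$ with $q$ and $v_0$ with $v_1$. The sets for $v_{-1}$
and $v_2$ must be disjoint, which gives:
\begin{itemize}
\item[(R3)] Either $v_{-1}$ and $v_2$ both have type $\mathsf D$, or their types
form one of the unordered pairs $\mathsf{AA},\mathsf{BB},\mathsf{AC},\mathsf{BC}$
and $g_{-1,2}\le-1$.
\end{itemize}
Indeed, no line meets six skew lines, which excludes $\mathsf{AB}$. Any two lines
have a common transversal, which excludes $\mathsf{CC}$. For $\mathsf{AA}$,
disjointness means that the two roots have negative product. For $\mathsf{BB}$ the
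two lines must meet, and for $\mathsf{BC}$ they must coincide. For $\mathsf{AC}$
the line must be one of the six.

\step{Step 3: No step has product $-1$.}
Suppose $g_{01}=-1$, and use the notation of Step~2 for the pair $(v_0,-v_1)$. The
test roots are the $p_m$ and $-q_m$. We show that at least $28$ of them fall. By
(A2), $-v_0$ and all $z_m$ are nonnegative on $v_2$. So $v_2$ is $-v_0-v_1$,
$-v_0$ or some $z_\ell$.

In the first case all $54$ test roots fall. In the second, (R3) for $(v_1,v_2)$
gives $v_3=-v_1$, and again all fall. If $v_2=z_\ell$, then $11$ test roots are
negative on $v_2$, and the $32$ indexed by lines skew to $\ell$ vanish on it. By
(R3), either $v_3=-v_0-v_1$, and these $32$ fall, or $v_3=-p_k$ with $k$ skew to
$\ell$. In the latter case $11+5$ of them are negative on $v_3$, for a total of
$27$.

To find one more, use the coordinates of Step~1 at $(v_2,v_3)$. We may take
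$v_1=(1,0;\sigma_+)$ and $v_0=(-1,-1;-e_1)$. The roots $e_j+e_k$ with $j,k\ge2$
are test roots of $(v_0,v_1)$ that vanish on $v_2$ and $v_3$. By (R1), one of them
is negative on $v_4$, unless $v_4=(-1,1;-e_1)$. That exception violates (A2):
if $\tau$ has plus signs exactly in places $1$ and $2$, then $(1,0;\tau)$ has
values $-1,0,1,0,-1$ on $v_0,\dots,v_4$.

\step{Step 4: No step has product $1$.}
Suppose $g_{01}=1$. We again show that at least $28$ test roots fall. By Step~3,
$v_2$ has type $\mathsf A$ or $\mathsf B$. In type $\mathsf A$ we name the lines
$a_i,b_i,c_{ij}$ in Schl\"afli's notation, so that $\gamma$ has values $-1,1,0$ on
them respectively.

The possible $v_3$ are given by Step~1 at $(v_1,v_2)$. For type $\mathsf A$, (R1)
shows that $(g_{03},g_{13},g_{23})$ is one of
\[
(-1,0,1),\quad(-1,-1,1),\quad(-2,-1,0),\quad(-1,-1,0),\quad(0,0,1).
\]
For type $\mathsf B$, (R1) and (R2) reversed show that either
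$(g_{03},g_{13},g_{23})=(-1,0,1)$, or $(g_{13},g_{23})=(-1,1)$, or $v_3=-v_1$.

Whenever $g_{23}=1$, Step~3 and (R3) give $g_{24}=g_{13}$, $g_{34}=0$ and
$g_{14}\le-1$. If also $v_1-v_0$ vanishes on $v_2$ and $v_3$, then (A2) gives
$g_{04}\le g_{14}$. The following table lists the resulting possibilities up to
symmetry. Each number counts the test roots seen to fall up to that point, and
is read off from the products in Step~2.
\begin{center}\small
\begin{tabular}{c|l|l|c|l|l}
&$v_2$&$v_3$&count&$v_4$&count\\ \hline
1&$-p_\ell$ (18)&$-q_\ell$ or $-v_1$&34&&\\
2&&$-v_0$&28&&\\
3&&$z_k$, $k$ meets $\ell$&27&$-q_j$, $z_\ell$, $v_0-v_1$&32, 35, 35\\
4&&$-p_k$, $k$ skew to $\ell$&24&$-v_1$, $-q_j$, $z_j$&34, 31, 30\\ \hline
5&$\gamma$ (12)&$-p_{a_1}$&22&$-v_1$, $-q_{c_{23}}$, $z_{c_{23}}$&32, 29, 28\\
6&&$z_{b_1}$&22&$z_{a_2}$&30\\
7&&$-v_0$&27&&\\
8&&$z_{c_{12}}$&24&&\\
9&&$\gamma'\in E_6$, $\gamma\cdot\gamma'=1$&18&$-v_0$, $z_j$&27, 26
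\end{tabular}
\end{center}
In row 3 the line $j$ meets $\ell$ and is skew to $k$. In row 4 it is skew to both.
In row 9 it is one of the nine lines orthogonal to $\gamma$ and $\gamma'$, each of
which meets four of the others. Only rows 7--9 need further argument.

\emph{Rows 7 and 8.} Use Step~1 at $(v_2,v_3)$, with $v_1=(0,-1;\sigma_+)$. By
(R2), $v_4$ has at least four minus signs. In row 7, all $e_i+e_j$ are test roots
of $(v_0,v_1)$, and at least six of them are negative on $v_4$. In row 8 we may
take $v_0=(0,-1;{+}{+}{+}{+}{-}{-})$. Then the $e_i\pm e_j$ with $i\le4<j$ are test
roots. Each minus sign of $v_4$ in the first four places makes two of them
negative, so at least four are. All these roots vanish on $v_2$ and $v_3$, so both
totals reach $28$.

\emph{Row 9.} Use Step~1 at $(v_3,v_4)$, with $v_2=(1,0;\sigma_+)$ and
$v_1=(0,-1;{+}{+}{+}{-}{-}{-})$. Let $u$ be the $D_6$-component of $v_5$. By (A2)
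at $v_2$, we have $u_j+u_k\ge0$ for $4\le j<k\le6$. Together with (R1), this leaves
two options. Either $u=-e_i$ with $i\le3$, or $u$ is a sign vector with at least
two minus signs in the first three places and at most one in the last three.

If $v_4=-v_0$, the $e_i-e_j$ with $i\le3<j$ are test roots, and one of them is
negative on $v_5$. Otherwise we may take $v_0=(0,-1;{+}{+}{-}{+}{-}{-})$. Then
$v_1-v_0=e_3-e_4$, so $u_3\ge u_4$ by (A2). The roots
\[
e_i-e_j\qquad(i\in\{1,2\},\ j\in\{3,4\};\quad\text{or}\quad
i\in\{3,4\},\ j\in\{5,6\})
\]
are test roots, and at least two are negative on $v_5$. Indeed, if $u=-e_i$, then
$i\le2$, and we take $e_i-e_3$ and $e_i-e_4$. If $u$ is a sign vector with
$u_3>0$, we take $e_1-e_3$ and $e_2-e_3$. If $u_3<0$, then $u_4<0$ and
$u_5,u_6>0$, and we take $e_3-e_5$ and $e_3-e_6$. These roots vanish on
$v_2,v_3,v_4$, so both totals again reach $28$.

\step{Step 5: Conclusion.}
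All steps now have product $0$, so only types $\mathsf c$ and $\mathsf d$ occur. By
(R2), only one of the two occurs. If it is $\mathsf d$, then $v_{i+2}=-v_i$ for all
$i$, and any root $(1,0;\sigma)$ violates (A2).

If it is $\mathsf c$, then (R2) gives $g_{i,i+3}=-1$ for all $i$. We may take
$v_2=(-1,0;-\sigma_+)$ and $v_3=(-1,-1;e_1)$. The $64$ test roots correspond to all
sign vectors. The $22$ with at most two minus signs are negative on $v_2$. Those
with three or four minus signs vanish on $v_2$, and the $20$ of these that have a
minus sign in the first place are negative on $v_3$. So at least $42$ of the $64$
fall. This final contradiction completes the proof of Theorem~\ref{TB}.\qed

\section{Proof of Theorem~\ref{TC}: the entire lattice}\label{S7}

The word basis gives (1)$\Leftrightarrow$(2), and (2)$\Rightarrow$(3) is clear. We
prove (3)$\Rightarrow$(1) and decidability together, by induction on $|I|$. We may
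assume that the algebras of all proper subsets of $I$ are finite. By enumeration
we can then compute a bound $\Lambda$ on the lengths of the live words that omit
some letter. If $\Gamma$ is disconnected, the algebra is finite. If $\Gamma$ is
connected and some $d_i\ge3$, Theorem~\ref{TA} decides the question, and its proof
gives a non-nilpotent monomial in each infinite case. So let
$\mathbf d=(2,\dots,2)$.

Let $\widetilde W$ be the Coxeter group obtained by replacing $m_{ij}$ with
$\infty$ for every killed pair. Let $\mathcal K\subset\widetilde W$ be the set of
killed braid words; it is closed under inversion. By Tits' theorem, a word is live
if and only if it is reduced in $\widetilde W$ and its product has no factor in
$\mathcal K$. Let $\mu\ge2$ bound the lengths of the elements of $\mathcal K$, and
put $D=\Lambda+\mu$.

For $g\in\widetilde W$, let $N(g)=\{\beta>0:g^{-1}\beta<0\}$. A positive root
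$\beta$ \emph{dominates} $\gamma$ if every $N(g)$ containing $\beta$ contains
$\gamma$. Let $\Sigma$ be the set of positive roots that dominate at most $D$ other
positive roots. It contains $N(g)$ whenever $\ell(g)\le D$. For $P\subset\Sigma$,
put $\tau_iP=(\{\alpha_i\}\cup s_iP)\cap\Sigma$.

We use two known facts (see \cite{BH,Fu} and \cite[\S3]{DH}, \cite[\S3]{HNW}).
First, $\Sigma$ is finite and can be computed recursively from the simple roots.
Second,
\begin{equation}\label{Esmall}
N(s_ig)\cap\Sigma=\tau_i\bigl(N(g)\cap\Sigma\bigr)\qquad
\text{whenever }\alpha_i\notin N(g).
\end{equation}

\begin{definition}\label{Ddigraph}
A pair $(P,Q)$ of subsets of $\Sigma$ is \emph{safe} if there are no
$c\in\widetilde W$ and $f\in\mathcal K$ with $\ell(c),\ell(cf)\le D$ and
$N(c)\cup N(cf)\subset P\cup Q$. Our digraph has the safe pairs as its vertices.
It has an arrow labelled $i$ from $(P,Q)$ to $(P',Q')$ if
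\[
\alpha_i\notin P,\qquad\alpha_i\notin Q',\qquad P'=\tau_iP,\qquad Q=\tau_iQ'.
\]
\end{definition}

For a reduced word $i_1\cdots i_M$, put $p_k=s_{i_k}\cdots s_{i_1}$ and
$q_k=s_{i_{k+1}}\cdots s_{i_M}$. Its \emph{states} are the pairs
$(N(p_k)\cap\Sigma,\,N(q_k)\cap\Sigma)$, for $0\le k\le M$.

\begin{lemma}\label{Llocal}
A reduced word of $\widetilde W$ is live if and only if all its states are safe.
\end{lemma}

\begin{proof}
View the word as a minimal gallery from $e$ to $w$. Let $[e,w]$ be the set of
chambers lying on minimal galleries from $e$ to $w$. For the $k$th chamber $g$ of
our gallery, we have $gc\in[e,w]$ if and only if $N(c)\subset N(p_k)\cup N(q_k)$.
So the $k$th state is unsafe exactly when $[e,w]$ contains two chambers $x$ and
$xf$, with $f\in\mathcal K$, both within distance $D$ of $g$.

Suppose $[e,w]$ contains $x$ and $xf$. The walls between them are pairwise
parallel, since $f$ lies in an infinite dihedral group, and each separates $e$
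from $w$. Hence $x$ and $xf$ are comparable in the weak order. So $f$ or $f^{-1}$
is a factor of $w$, and the word is not live.

Conversely, let $w=xfy$ be a reduced factorization with
$f=s_is_j\cdots\in\mathcal K$. Put $I'=I\setminus\{i,j\}$, and let $\mathcal R$ be
the coset $xs_i\widetilde W_{I'}$. We have
\[
\widetilde W=\widetilde W_{I\setminus\{j\}}*_{\widetilde W_{I'}}
\widetilde W_{I\setminus\{i\}},
\]
and $\mathcal R$ is an edge of the Bass--Serre tree of this amalgam. A minimal
gallery given by $xfy$ crosses this edge. It meets $\mathcal R$ nowhere else,
because $\mathcal R$ is convex. So $\mathcal R$ separates $e$ from $w$, and our
gallery meets it, say in $g$.

Let $a$ and $b$ be the projections of $e$ and $w$ to $\mathcal R$. The chambers of
$\mathcal R\cap[e,w]$ are those lying on minimal galleries from $a$ to $b$, and
they include $g$ and $xs_i$. If the distance from $a$ to $b$ is at most $\Lambda$,
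then $x$ and $xf$ are within distance $D$ of $g$. Otherwise a minimal gallery from
$a$ to $b$ through $g$ has a portion of length $\Lambda+1$ containing $g$. The
word of this portion omits $i$, so it is not live. It therefore has a factor in
$\mathcal K$ whose endpoints lie in $[e,w]$, within distance $\Lambda+1$ of $g$.
In both cases the state at $g$ is unsafe.
\end{proof}

By \eqref{Esmall} and Lemma~\ref{Llocal}, every live word labels a directed path.
Conversely, consider a directed path. The maps $\tau_i$ preserve inclusions. So
\eqref{Esmall} shows, by induction from each end of the path, that its word is
reduced and that the states of the word are contained in the corresponding
vertices. These states are therefore safe, and the word is live.

Thus the live words are exactly the labels of directed paths. The algebra is
infinite if and only if the digraph has a directed cycle. The label of such a
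cycle is a monomial all of whose powers are nonzero. This completes the proof of
Theorem~\ref{TC}.\qed

\begin{remark}\label{Rforest}
Once commutation relations are killed, acyclicity conditions cannot be avoided.
Let $X$ be a bipartite graph with parts $B$ and $C$. Let $\Gamma$ be the simply
laced tree with adjacent nodes $u,v$, the leaves $B$ at $u$, and the leaves $C$ at
$v$. Take $\mathbf d=(2,\dots,2)$. Keep the pairs $\{b,v\}$ for $b\in B$, the pairs
$\{c,u\}$ for $c\in C$, and the edges of $X$; kill all other pairs. Then the
algebra is finite if and only if $X$ is a forest.

Indeed, in a live word two consecutive letters $u$ enclose at least two neighbours
of $u$, and at most one of these lies in $B$. The same holds for $v$ and $C$. So
away from its ends, and up to commutations, a live word has the form
$u\,b_1\,v\,c_1\,u\,b_2\,v\,c_2\cdots$. Such a word is live exactly when
$b_1,c_1,b_2,c_2,\dots$ is a non-backtracking walk in $X$.
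\end{remark}

\end{document}
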